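\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{d}}

\title{A short proof of the variance bound for hitting times on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chiclana's inequality
\[
\Var_x(\tau_y)+\E_x\tau_y\ge\frac{(\E_x\tau_y)^2}{1+\log n}
\]
for simple random walk on a connected graph with $n$ vertices. If
$a_1\ge a_2\ge\cdots$ are the expected numbers of crossings of the oriented
edges, then the mean is $\sum a_k$, and we show that the left side is at least
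$\sum(2k-1)a_k^2$. The logarithm then comes from the sum
$1+\frac13+\frac15+\cdots$, and no entropy or resistance estimate is needed.
For reversible chains, the same argument gives the denominator
$1+\frac12\log(1/\pi(x))$, which is optimal for every value of $\pi(x)$.
\end{abstract}

\section{Introduction and main results}

Let $G=(V,E)$ be a finite connected graph without loops or multiple edges, and
let $(X_t)_{t\ge0}$ be simple random walk on $G$. A subscript in $\Pp_x$,
$\E_x$ or $\Var_x$ indicates the starting vertex. We are interested in the
fluctuations of the hitting time
\[
\tau_y:=\min\{t\ge0:X_t=y\}.
\]

Nonconcentration estimates were obtained for return times by Gurel-Gurevich and
Nachmias \cite{GN}, and for hitting times by Norris, Peres, and Zhai \cite{NPZ},
who showed that $\Pp_x(\tau_y=t)\le 4e(\log n)/t$ on graphs with $n$ vertices.
Chiclana \cite[Theorem~1.1]{Chiclana} recently proved the following variance
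bound, and observed that the trees in \cite[Claim~2.2]{NPZ} attain it up to a
constant factor. Our purpose is to give a simpler proof.

\begin{theorem}[Chiclana]\label{thm:main}
If $G$ has $n$ vertices, then all $x,y\in V$ satisfy
\[
\Var_x(\tau_y)+\E_x\tau_y\ge\frac{(\E_x\tau_y)^2}{1+\log n}.
\]
\end{theorem}

For each oriented edge, take the expected number of times that the walk from $x$
crosses it on its way to $y$, and sort these numbers as $a_1\ge a_2\ge\cdots$.
They add up to $\E_x\tau_y$. We prove that
\begin{equation}\label{eq:key}
\Var_x(\tau_y)+\E_x\tau_y\ge a_1^2+3a_2^2+5a_3^2+\cdots,
\end{equation}
and Theorem~\ref{thm:main} follows by Cauchy--Schwarz.

The proof in \cite{Chiclana} rests on a mean identity, a variance identity, and
an entropy estimate for the Green function $g$. The entropy estimate is the main
step. It requires isolating the support of $g$ and the edges at $y$, summing by
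parts against $\log g$, bounding an effective resistance by Thomson's principle,
and bounding the entropy of the last step of the walk. Of the three ingredients
we keep only the variance identity \cite[Lemma~3.2]{Chiclana}, which we reprove
in a few lines. The other two are replaced by an inequality across the boundary
of each set $\{g>r\}$.

\begin{remark}\label{rem:stronger}
The proof gives the smaller denominator $1+\frac12\log(2|E|)$. More generally,
Theorem~\ref{thm:reversible} gives $1+\frac12\log(1/\pi(x))$ for a reversible
chain with stationary distribution $\pi$. This differs from the refinement
$1+\frac12\log(\dist(x,y)\deg(y))$ of \cite[Remark~1.2]{Chiclana}, where $\dist$
is the graph distance, and we do not reprove that refinement. Either denominator
can be the smaller one: Chiclana's for neighbors on a long cycle, and ours for
vertices in two different $k$-cliques joined by a path of length $k$, with $k$
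large.
\end{remark}

The tools we use are classical. The martingale behind the variance identity goes
back at least to Aldous and Shepp \cite{AS}, who bounded the variance of an
absorption time from below in terms of its mean and the number of states. Level
sets of the Green function were used by Benjamini and Kozma \cite{BK} to bound
resistances, and by Delmotte and Rau \cite{DR} to bound mean exit times. Applying
Cauchy--Schwarz on each of a family of cuts is familiar from the Nash-Williams
inequality \cite[Chapter~9]{LP} and from Talenti's symmetrization method
\cite{Talenti}. A variance bound in terms of entropy production, closer in spirit
to the original proof, is due to Pal, Reuveni, and Rahav \cite{PRR}. We have not
found \eqref{eq:key} in earlier work.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main} from two lemmas, whose proofs occupy
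Section~\ref{sec:lemmas}. Appendix~\ref{app:reversible} treats reversible chains
and is not needed for Theorem~\ref{thm:main}.

\section{Notation and preliminaries}\label{sec:notation}

Logarithms are to base $e$, and $u\sim v$ denotes adjacency. The theorem is
trivial for $x=y$, so fix $x\ne y$ and put $\tau:=\tau_y$ and $m:=\E_x\tau$.
Since $G$ is finite and connected, all moments of $\tau$ are finite. Define
\[
h(u):=\E_u\tau,
\qquad
g(u):=\frac{\E_x\#\{0\le t<\tau:X_t=u\}}{\deg(u)}.
\]
Both functions vanish at $y$. Conditioning on the first step gives
\begin{equation}\label{eq:first-step}
\sum_{v\sim u}\bigl(h(u)-h(v)\bigr)=\deg(u),\qquad u\ne y.
\end{equation}
For every neighbor $v$ of $u$, the walk started at $x$ and stopped at $y$ makes
on average $g(u)$ steps from $u$ to $v$. Give the oriented edge $(u,v)$ the
weight $g(u)$, and list the weights of all $M:=2|E|\le n^2$ oriented edges as
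$a_1\ge\cdots\ge a_M\ge0$. Counting steps, we have
\begin{equation}\label{eq:mean}
m=a_1+\cdots+a_M.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The first lemma writes the left side of \eqref{eq:key} as a sum over edges.

\begin{lemma}\label{lem:variance}
We have
\[
\Var_x(\tau)+m=\sum_{\{u,v\}\in E}\bigl(g(u)+g(v)\bigr)\bigl(h(u)-h(v)\bigr)^2.
\]
\end{lemma}

The second lemma, which is the new step, eliminates $h$ from this sum.

\begin{lemma}\label{lem:levels}
We have
\[
\sum_{\{u,v\}\in E}\bigl(g(u)+g(v)\bigr)\bigl(h(u)-h(v)\bigr)^2
\ge\sum_{k=1}^M(2k-1)a_k^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two lemmas give \eqref{eq:key}. By \eqref{eq:mean} and Cauchy--Schwarz,
\[
m^2\le\Bigl(\sum_{k=1}^M(2k-1)a_k^2\Bigr)\Bigl(\sum_{k=1}^M\frac1{2k-1}\Bigr)
\le\bigl(\Var_x(\tau)+m\bigr)\sum_{k=1}^M\frac1{2k-1}.
\]
For $k\ge2$, convexity of $1/s$ gives $\frac1{2k-1}\le\int_{k-1}^k\frac{ds}{2s}$.
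The last sum is therefore at most $1+\frac12\log M\le1+\log n$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:variance} and \ref{lem:levels}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Let $D_t:=h(X_t)-h(X_{t+1})$, so that $\sum_{t<\tau}D_t=m$. By
\eqref{eq:first-step}, the variables $(D_t-1)\mathbf 1_{\{t<\tau\}}$ are
martingale differences, hence orthogonal. Their sum is $m-\tau$, and it converges
in $L^2$ because the partial sums are bounded by a constant times $\tau$. Thus
\[
\Var_x(\tau)=\E_x\sum_{t<\tau}(D_t-1)^2=\E_x\sum_{t<\tau}D_t^2-2m+m.
\]
The lemma follows, since the edge $\{u,v\}$ is crossed $g(u)+g(v)$ times on
average.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
For $r\ge0$, let $A_r:=\{u:g(u)>r\}$, a set that does not contain $y$. Let $B_r$
be the set of oriented edges $(u,v)$ leaving $A_r$, that is, those with
$g(v)\le r<g(u)$. Put
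\[
N(r):=\sum_{u\in A_r}\deg(u)=\#\{k:a_k>r\}.
\]
Then
\begin{equation}\label{eq:cuts}
\sum_{(u,v)\in B_r}\bigl(h(u)-h(v)\bigr)=N(r),
\qquad
\sum_{(u,v)\in B_r}\bigl(g(u)-g(v)\bigr)\le1.
\end{equation}
The first relation is \eqref{eq:first-step} summed over $A_r$, as the edges inside
$A_r$ cancel. The second sum is the expected number of exits from $A_r$ minus the
expected number of entrances, and exits and entrances alternate.

Since $g(u)>g(v)$ on $B_r$, Cauchy--Schwarz and \eqref{eq:cuts} give
\[
\sum_{k:\,a_k>r}(2k-1)=N(r)^2
\le\sum_{(u,v)\in B_r}\frac{\bigl(h(u)-h(v)\bigr)^2}{g(u)-g(v)}.
\]
Integrating both sides against $2r\,dr$ over $[0,\infty)$, we get
\[
\sum_{k=1}^M(2k-1)a_k^2
\le\sum_{\substack{u\sim v\\ g(u)>g(v)}}
\frac{g(u)^2-g(v)^2}{g(u)-g(v)}\,\bigl(h(u)-h(v)\bigr)^2.
\]
The fraction equals $g(u)+g(v)$, and each edge of $G$ appears at most once.
\end{proof}

\appendix

\section{An extension to reversible Markov chains}\label{app:reversible}

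With weights on the edges, the proof yields a bound in terms of $\log(1/\pi(x))$.
The same parameter controls the probabilities $\Pp_x(\tau_y=t)$ in \cite{NPZ}. A
different extension, in terms of effective resistance, is
\cite[Theorem~A.2]{Chiclana}.

\begin{theorem}\label{thm:reversible}
For a finite irreducible reversible chain with stationary distribution $\pi$,
and distinct states $x,y$,
\[
\Var_x(\tau_y)+\E_x\tau_y\ge\frac{(\E_x\tau_y)^2}{1+\frac12\log(1/\pi(x))}.
\]
\end{theorem}

\begin{proof}
Let $P$ be the transition matrix, and let $c(u,v):=\pi(u)P(u,v)$, which is
symmetric. The edges are now the pairs with $c(u,v)>0$. Define
$\tau,m,h,g,A_r,B_r$ as before, with $\pi(u)$ in place of $\deg(u)$. The expected
number of steps from $u$ to $v$ is $c(u,v)g(u)$, and \eqref{eq:first-step} becomes
$\sum_vc(u,v)(h(u)-h(v))=\pi(u)$ for $u\ne y$. The proof of
Lemma~\ref{lem:variance} therefore gives
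\[
\Var_x(\tau)+m=\sum_{\{u,v\}}c(u,v)\bigl(g(u)+g(v)\bigr)\bigl(h(u)-h(v)\bigr)^2,
\]
and the proof of \eqref{eq:cuts} gives
\[
\sum_{(u,v)\in B_r}c(u,v)\bigl(h(u)-h(v)\bigr)=\pi(A_r),
\qquad
\sum_{(u,v)\in B_r}c(u,v)\bigl(g(u)-g(v)\bigr)=\mathbf 1_{\{x\in A_r\}}.
\]
By irreducibility, the last sum is positive whenever $A_r$ is nonempty. Hence $x$
lies in every nonempty $A_r$, so $g$ is largest at $x$. We can thus list the
states as $x=v_1,\ldots,v_n=y$ with $g(v_1)\ge\cdots\ge g(v_n)=0$. Put
$p_k:=\pi(v_1)+\cdots+\pi(v_k)$ and $p_0:=0$. By Cauchy--Schwarz,
\[
\sum_{k:\,g(v_k)>r}(p_k^2-p_{k-1}^2)=\pi(A_r)^2
\le\sum_{(u,v)\in B_r}c(u,v)\frac{\bigl(h(u)-h(v)\bigr)^2}{g(u)-g(v)},
\]
and integration against $2r\,dr$ yields
\begin{equation}\label{eq:weighted}
\sum_{k=1}^{n-1}(p_k^2-p_{k-1}^2)\,g(v_k)^2\le\Var_x(\tau)+m.
\end{equation}
Since $m=\sum_{k=1}^{n-1}(p_k-p_{k-1})g(v_k)$, another application of
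Cauchy--Schwarz gives
\[
m^2\le S\bigl(\Var_x(\tau)+m\bigr),
\qquad
S:=\sum_{k=1}^{n-1}\frac{p_k-p_{k-1}}{p_k+p_{k-1}}.
\]
The first term of $S$ equals $1$. For $k\ge2$, convexity bounds the $k$th term by
$\int_{p_{k-1}}^{p_k}\frac{ds}{2s}$. As $p_1=\pi(x)$, we conclude that
$S\le1+\frac12\log(1/\pi(x))$.
\end{proof}

\begin{remark}
The denominator in Theorem~\ref{thm:reversible} cannot be decreased for any value
of $\pi(x)$. Take $0=p_0<p_1<\cdots<p_n=1$ and $\lambda>0$. Set
$\gamma_k:=\lambda/(p_k+p_{k-1})$ for $1\le k<n$, and $\gamma_n:=0$. For large
$\lambda$, there is a birth--death chain on $\{1,\ldots,n\}$, with holding, such
that
\[
\pi(k)=p_k-p_{k-1},
\qquad
c(k,k+1)=\frac1{\gamma_k-\gamma_{k+1}}.
\]
Let $x=1$ and $y=n$. The net number of steps from $k$ to $k+1$ is one, so
$g(k)=\gamma_k$. Since $g$ is strictly decreasing and each nonempty $B_r$ is a
single edge, \eqref{eq:weighted} is an equality. Hence $m=\lambda S$ and
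$\Var_x(\tau)+m=\lambda^2S=m^2/S$. Finally, $S\to1+\frac12\log(1/p_1)$ when $p_1$
is fixed and the mesh of the partition $p_1<\cdots<p_n$ tends to zero.
\end{remark}

\end{document}
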